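\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{times}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\diff}{\mathrm{Diff}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\eps}{\varepsilon}

\title[A short proof of measure rigidity on surfaces]{A short proof of measure rigidity for random surface dynamics with positive entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a random walk by $C^2$ diffeomorphisms of a closed surface and an ergodic stationary measure of positive entropy. Brown and Rodriguez Hertz proved that either the stable distribution is non-random or the measure is SRB. They obtained this from a dichotomy for skew products over an arbitrary ergodic base.

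We give a short proof of both theorems under the original hypotheses. The recurrence and synchronization estimates of the exponential drift argument are replaced by one inequality for the Shannon entropy of a measure on an interval. It produces two points of an unstable leaf from which the conditional measure looks the same up to a dilation, and a single such pair suffices.
\end{abstract}

\maketitle

\section{Introduction}

One hyperbolic diffeomorphism preserves a great variety of measures of positive entropy, most of them singular along unstable manifolds. This variety tends to disappear when a measure has to be compatible with several maps at once. For commuting maps, this was shown by Rudolph \cite{Rud} on the circle, by Katok and Spatzier \cite{KS} for algebraic actions of higher rank, and by Kalinin, Katok and Rodriguez Hertz \cite{KKRH} for nonuniformly hyperbolic actions. For maps that do not commute, the natural objects are stationary measures. Benoist and Quint \cite{BQ} classified these on tori and homogeneous spaces by their exponential drift argument, which Eskin and Mirzakhani \cite{EM} reworked for strata of translation surfaces.

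Brown and Rodriguez Hertz \cite{BRH14} carried the drift argument over to surface diffeomorphisms. They showed that a stationary measure of positive entropy is SRB unless its stable distribution is non-random, and in \cite{BRH17} they also treated hyperbolic measures of zero entropy. The method has been developed further in \cite{EL,Katz,ALOS,CS,BEFRH}. B\'enard and Zhang \cite{BZ} take another route, through growth of dimension, under expansion hypotheses that are not made here.

In this article, we give a short proof of the main theorem of \cite{BRH14}, including its form for abstract skew products. We keep the geometric configuration of that paper. Take two futures $\xi$ and $\eta$ with a common past, and two nearby points on a stable leaf for $\xi$. The future $\xi$ brings the points together, so they see the same unstable conditional measure at small scales. The future $\eta$ pulls them apart along an unstable leaf. The difficulty is to choose the points so that all four orbits lie in a Lusin set at suitable stopping times, and so that the stopping times of the two points match. In \cite{BRH14} this takes a maximal inequality, density estimates for images and preimages under the stopping times, and distortion estimates along both laminations. Synchronization remains a main step in later work such as \cite{ALOS,CS}.

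We obtain all of this from one count (Lemma \ref{lem:pairs}). Over $k$ dyadic scales, a random point of a stable leaf reveals on average at least $\alpha k$ bits, where $\alpha>0$ is a lower bound for the stable dimension. Its stopping times reveal only $O(\log k)$ bits. Hence there are pairs of good points, at the required distance, whose stopping times are \emph{equal}. Derivatives along the two orbits never have to be compared.

Two further steps of \cite{BRH14} drop out. The count applies on any set of positive measure, so we need no zero-one law for the transversality of stable directions. Also, one affine symmetry at one recurrent point already forces absolute continuity (Lemma \ref{lem:sym}). Thus we need neither arbitrarily small drifts nor a lower bound for the measure of the set of limit points.

Besides the configuration, we take from \cite{BRH14} the stopping times defined by a Lyapunov norm and the passage to a limit in a Lusin set. Lemma \ref{lem:sym} is a variant of the recurrence arguments of \cite{KS,KK} and \cite[Lemma 6.2]{BRH14}. Telescoping entropy over scales is a familiar device in fractal geometry; see \cite{HS,Hoc}. The results we quote are standard facts of entropy theory and Pesin theory. None of them compares different futures, and no lemma of \cite{BRH14,BRH17} is used.

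\section{Preliminary definitions and constructions}

Throughout, $M$ is a closed smooth surface with a Riemannian metric and distance $d$.

\subsection{Stationary measures}
Let $\hat\nu$ be a Borel probability measure on $\diff^2(M)$ with
\begin{equation}\label{eq:star}
\int \log^+|f|_{C^2}+\log^+|f^{-1}|_{C^2}\,d\hat\nu(f)<\infty. \tag{$*$}
\end{equation}
For a sequence $\omega=(f_0,f_1,\dots)$ put $f^n_\omega=f_{n-1}\circ\dots\circ f_0$. A probability measure $\hat\mu$ on $M$ is \emph{stationary} if $\int f_*\hat\mu\,d\hat\nu(f)=\hat\mu$. In that case $\hat\nu^\N\times\hat\mu$ is invariant under the map that shifts $\omega$ and sends $x$ to $f_0(x)$. We call $\hat\mu$ \emph{ergodic} if this system is ergodic. The \emph{entropy} of $\hat\mu$ is
\[
h(\hat\nu,\hat\mu)=\sup_{\cP}\lim_{n\to\infty}\frac1n\int H_{\hat\mu}\Big(\bigvee_{k=0}^{n-1}(f^k_\omega)^{-1}\cP\Big)\,d\hat\nu^\N(\omega),
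\]
where $\cP$ runs over the finite measurable partitions of $M$.

Let $E^s_\omega(x)\subset T_xM$ be the space of vectors contracted exponentially by $D_xf^n_\omega$. This distribution is \emph{non-random} if it agrees almost everywhere with a measurable distribution $\hat E(x)$ such that $D_xf\,\hat E(x)=\hat E(f(x))$ for $(\hat\nu\times\hat\mu)$-a.e.\ $(f,x)$.

\subsection{Skew products}\label{sec:skew}
Let $\theta$ be an invertible, ergodic, measure-preserving transformation of a Polish probability space $(\Omega,\B_\Omega,\nu)$. Let $\xi\mapsto f_\xi\in\diff^2(M)$ be measurable, with
\begin{equation}\label{eq:IC}
\int\log^+|f_\xi|_{C^2}+\log^+|(f_\xi)^{-1}|_{C^2}\,d\nu(\xi)<\infty. \tag{IC}
\end{equation}
On $X=\Omega\times M$ define $F(\xi,x)=(\theta(\xi),f_\xi(x))$, and write $F^n(\xi,x)=(\theta^n(\xi),f^n_\xi(x))$ for $n\in\Z$. In particular, $f^{-1}_\xi$ is the inverse of $f_{\theta^{-1}(\xi)}$. Let $\pi\colon X\to\Omega$ be the projection and let $\mu$ be an ergodic $F$-invariant probability measure with $\pi_*\mu=\nu$. We view its conditional measures $\mu_\xi$ on the fibers of $\pi$ as measures on $M$. The \emph{fiber entropy} $h_\mu(F\mid\pi)$ is the entropy of $F$ relative to $\pi^{-1}\B_\Omega$.

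Suppose that $h_\mu(F\mid\pi)>0$. The Margulis--Ruelle inequality \cite{BB} bounds the fiber entropy by the sum of the positive fiber-wise Lyapunov exponents. Applied to $F$ and $F^{-1}$, it shows that the exponents satisfy $\lambda^s<0<\lambda^u$. Denote the Oseledets lines at $(\xi,x)$ by $E^s_\xi(x)$ and $E^u_\xi(x)$, and set
\[
W^s_\xi(x)=\Big\{y\in M:\limsup_{n\to\infty}\tfrac1n\log d(f^n_\xi(x),f^n_\xi(y))<0\Big\}.
\]
Define $W^u_\xi(x)$ in the same way with $f^{-n}_\xi$ in place of $f^n_\xi$. For $p=(\xi,x)$, the sets $W^{s}(p)=\{\xi\}\times W^{s}_\xi(x)$ and $W^{u}(p)=\{\xi\}\times W^{u}_\xi(x)$ are the stable and unstable \emph{leaves}. Almost all of them are curves.

A measurable partition is \emph{subordinate} to $W^u$ if, for a.e.\ $p$, the atom of $p$ is a neighborhood of $p$ inside $W^u(p)$, and similarly for $W^s$. The measure $\mu$ is \emph{fiber-wise SRB} if its conditional measures for partitions subordinate to $W^u$ are absolutely continuous with respect to arc length.

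\subsection{The skew product of a random walk}\label{sec:canonical}
Let $\hat\mu$ be an ergodic stationary measure. Take $\Omega=\diff^2(M)^\Z$ and $\nu=\hat\nu^\Z$, let $\theta$ be the left shift, and put $f_\xi=f_0$ for $\xi=(f_i)_{i\in\Z}$. Then \eqref{eq:star} gives \eqref{eq:IC}. The natural extension $\mu$ of $\hat\nu^\N\times\hat\mu$ is an ergodic invariant measure on $X$, and
\begin{equation}\label{eq:sample}
\mu_\xi=\lim_{n\to\infty}(f_{-1}\circ\dots\circ f_{-n})_*\hat\mu,\qquad h_\mu(F\mid\pi)=h(\hat\nu,\hat\mu);
\end{equation}
see \cite{Kif,LQ}. By definition, $\hat\mu$ is \emph{SRB} when $\mu$ is fiber-wise SRB.

\section{Statement of results}

The two statements below are Theorems 3.1 and 4.10 of \cite{BRH14}.

\begin{theorem}\label{thm:stat}
Let $\hat\nu$ satisfy \eqref{eq:star}, and let $\hat\mu$ be an ergodic stationary measure with $h(\hat\nu,\hat\mu)>0$. Then the stable distribution $E^s_\omega(x)$ is non-random, or $\hat\mu$ is SRB.
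\end{theorem}

In the setting of Section \ref{sec:skew}, let $\hat\F\subset\B_\Omega$ be a sub-$\sigma$-algebra with $\theta(\hat\F)\subset\hat\F$. Let $\F$ be the $\mu$-completion of the product of $\hat\F$ with the Borel $\sigma$-algebra of $M$.

\begin{theorem}\label{thm:main}
Suppose that $h_\mu(F\mid\pi)>0$ and that the maps $\xi\mapsto f^{-1}_\xi$ and $\xi\mapsto\mu_\xi$ are $\hat\F$-measurable. Then $(\xi,x)\mapsto E^s_\xi(x)$ is $\F$-measurable, or $\mu$ is fiber-wise SRB.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:stat}, assuming Theorem \ref{thm:main}]
In Section \ref{sec:canonical}, let $\hat\F$ be generated by the past $(f_i)_{i<0}$. By \eqref{eq:sample}, Theorem \ref{thm:main} applies, and under $\mu$ the future $\omega=(f_i)_{i\ge0}$ is independent of the pair formed by the past and $x$. The line $E^s_\xi(x)=E^s_\omega(x)$ is a function of $\omega$ and $x$. If it is also $\F$-measurable, then conditionally on $x$ it is independent of itself. It therefore agrees almost everywhere with a function $\hat E(x)$. The invariance of $\hat E$ follows from the equivariance of $E^s$ and the invariance of $\hat\nu^\N\times\hat\mu$.
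\end{proof}

From now on we assume the hypotheses of Theorem \ref{thm:main}.

\section{Background and notation}\label{sec:BG}

The $\sigma$-algebra $\hat\F$ plays no role in this section. The objects below are defined and Borel on an $F$-invariant Borel set $X_0$ of full measure, and their properties hold at every point of $X_0$ unless we say otherwise. We write $\sigma\simeq\sigma'$ when two measures are proportional. For $c\ne0$, we write $S_c\sigma$ for the image of a measure $\sigma$ on $\R$ under $t\mapsto ct$.

\subsection{Fiber-wise Pesin theory}
Fix $0<\eps<\frac1{100}\min\{\lambda^u,-\lambda^s\}$. We quote the existence of Lyapunov charts and the stable manifold theorem. See \cite{LY,BP} for the construction, and \cite{LQ,BL} for random maps satisfying \eqref{eq:IC}.

\begin{proposition}\label{prop:charts}
There is a measurable function $\ell\colon X_0\to[1,\infty)$, with $1/\ell$ less than the injectivity radius of $M$, and there are linear isomorphisms $L_p\colon\R^2\to T_xM$, measurable in $p=(\xi,x)$, with the following properties. Put $\chi_p=\exp_x\circ L_p$.
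\begin{enumerate}
\item $L_pe_1\in E^u_\xi(x)$, $L_pe_2\in E^s_\xi(x)$, $\|L_p\|\le1$, $\|L_p^{-1}\|\le\ell(p)$, and $\ell(F^{\pm1}p)\le e^{\eps}\ell(p)$.
\item The map $\tilde f_p=\chi_{Fp}^{-1}\circ f_\xi\circ\chi_p$ is defined for $|z|\le1/\ell(p)$, and there
\[
|\tilde f_p(z)-\operatorname{diag}(a_p,b_p)\,z|\le\ell(p)|z|^2,
\]
where $\big|\log|a_p|-\lambda^u\big|\le\eps$ and $\big|\log|b_p|-\lambda^s\big|\le\eps$.
\item $W^s_\xi(x)$ and $W^u_\xi(x)$ are injectively immersed $C^{1,1}$ copies of $\R$, tangent at $x$ to $E^s_\xi(x)$ and $E^u_\xi(x)$. Their compact arcs shrink exponentially under $f^n_\xi$ and $f^{-n}_\xi$, respectively.
\item If $f^n_\xi(y)\in\chi_{F^np}\big(\{|z|\le1/\ell(F^np)\}\big)$ for all $n\ge0$, then $y\in W^s_\xi(x)$.
\end{enumerate}
\end{proposition}

We write $A_n(p)=a_pa_{Fp}\cdots a_{F^{n-1}p}$, with $A_0(p)=1$.

\subsection{Affine parameters}
The dynamics along one-dimensional leaves can be linearized, as in \cite[Section 3.1]{KK}. We recall the construction in order to fix a normalization.

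\begin{proposition}\label{prop:affine}
There are $C^1$ diffeomorphisms $\Phi^u_p\colon W^u_\xi(x)\to\R$, measurable in $p=(\xi,x)$, with $\Phi^u_p(x)=0$ and $D_x\Phi^u_p(L_pe_1)=1$, such that
\begin{enumerate}
\item $\Phi^u_{Fp}\circ f_\xi=a_p\Phi^u_p$;
\item $\Phi^u_q\circ(\Phi^u_p)^{-1}$ is affine whenever $q\in X_0\cap W^u(p)$;
\item up to a constant factor, $\Phi^u_p$ is determined by $x$ and the maps $f^{-n}_\xi$, $n\ge1$.
\end{enumerate}
Likewise there are diffeomorphisms $\Phi^s_p\colon W^s_\xi(x)\to\R$ with $\Phi^s_p(x)=0$ and $\Phi^s_{Fp}\circ f_\xi=b_p\Phi^s_p$.
\end{proposition}

\begin{proof}
Let $J_n(y)$ be the norm of the derivative of $f^{-n}_\xi$ along $W^u_\xi(x)$ at $y$. The ratios $J_n(y)/J_n(x)$ converge, uniformly on compact arcs, to a positive function $\rho_p(y)$. This is the usual bounded distortion along unstable leaves \cite{LY,LQ,BL}: the arcs shrink exponentially, while the $C^2$ norms of the maps and the curvatures of the local leaves grow subexponentially.

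Let $\Phi^u_p$ be the arc length primitive of $\rho_p$ that vanishes at $x$, multiplied by the constant that gives the stated normalization. Then (3) is clear, and (2) holds because $\rho_q/\rho_p$ is constant. By the chain rule, the two sides of (1) have proportional derivatives, and evaluation at $x$ shows that they are equal. Finally, by (1), the radius of the largest interval about $0$ in the image of $\Phi^u_p$ is multiplied by $|a_p|\ge e^{\lambda^u-\eps}$ under $F$. By Poincar\'e recurrence it is infinite almost everywhere. For $\Phi^s_p$, reverse time.
\end{proof}

\subsection{Families of conditional measures}\label{sec:cond}
Patching the conditional measures for the iterates of an increasing subordinate partition \cite{LS,LQ,BL} gives the \emph{leaf-wise measures}. These are Radon measures $\mu^u_p$ on the curves $W^u_\xi(x)$, measurable in $p=(\xi,x)$, such that
\begin{itemize}
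\item for each subordinate partition, the conditional measure at a.e.\ $p$ is proportional to the restriction of $\mu^u_p$ to the atom of $p$;
\item $x$ lies in the support of $\mu^u_p$, and $(f_\xi)_*\mu^u_p\simeq\mu^u_{Fp}$;
\item $\mu^u_q\simeq\mu^u_p$ whenever $q\in X_0\cap W^u(p)$.
\end{itemize}
Within one fiber they are determined, almost everywhere and up to scalars, by $\mu_\xi$ and the leaves, since the join of two subordinate partitions is subordinate. The measures $\mu^s_p$ on stable leaves have the same properties.

Put $\bar\mu^s_p=(\Phi^s_p)_*\mu^s_p$. Let $\bar\mu_p$ be the multiple of $(\Phi^u_p)_*\mu^u_p$ that gives integral $1$ to the function $\max\{1-|t|,0\}$. Then
\begin{equation}\label{eq:equiv}
\bar\mu_{F^np}\simeq S_{A_n(p)}\bar\mu_p\qquad(n\ge0).
\end{equation}
We give the nonzero Radon measures on $\R$ the vague topology, which is separable and metrizable. In this space, and for invertible affine maps $\psi_i$ and $\psi$,
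\begin{equation}\label{eq:closed}
\sigma_i\to\sigma,\quad\sigma_i'\to\sigma',\quad\psi_i\to\psi,\quad(\psi_i)_*\sigma_i\simeq\sigma_i'
\quad\Longrightarrow\quad\psi_*\sigma\simeq\sigma'.
\end{equation}
Indeed, $(\psi_i)_*\sigma_i\to\psi_*\sigma$, and the constants of proportionality converge because both limits are nonzero.

\subsection{The stable dimension}
The next fact is a weak form of the Ledrappier--Young formula \cite{LY,QQX}. Since the base is arbitrary, we include a proof, using the partition of Ma\~n\'e \cite{Man}.

\begin{proposition}\label{prop:dim}
There is $\alpha>0$ such that, for $\mu$-a.e.\ $p$,
\begin{equation}\label{eq:dim}
\liminf_{r\to0}\frac{\log\bar\mu^s_p([-r,r])}{\log r}\ge\alpha.
\end{equation}
\end{proposition}

\begin{proof}
Write $V_p(r)=\bar\mu^s_p([-r,r])$. Define $r_n=r_n(p)$, for $n\in\Z$, by $r_0=1$ and $r_{n+1}=|b_{F^{-n-1}p}|\,r_n$. The function $g(p)=\log V_p(1)-\log V_p(r_1)$ is nonnegative, and by equivariance
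\[
g(F^{-n}p)=\log V_p(r_n)-\log V_p(r_{n+1}).
\]
The ergodic theorem gives $-\frac1n\log V_p(r_n)\to\int g\,d\mu\in[0,\infty]$. As $r_n\ge e^{n(\lambda^s-\eps)}$ for $n\ge0$, this proves the proposition unless $g=0$ almost everywhere.

Suppose that $g=0$ almost everywhere. Then $V_p$ is constant, so $\mu^s_p$ is a point mass at $p$, for a.e.\ $p$. Hence some set of full measure meets each stable leaf at most once. We show that this forces zero entropy.

Choose $\Lambda=\{\ell\le\ell_1\}$ of positive measure, and let $R$ be the first return time to $\Lambda$, which is integrable on $\Lambda$. In the charts we have $|\tilde f_p(z)|\le(e^{\lambda^u+\eps}+1)|z|$, and $\ell$ varies slowly. So there is $C$ such that, if $p=(\xi,x)\in\Lambda$ and $d(x,y)\le e^{-CR(p)}$, the condition in Proposition \ref{prop:charts}(4) holds for $0\le n\le R(p)$. Cut each set $\Lambda\cap\{R=n\}$ according to a partition of $M$ into $O(e^{2Cn})$ sets of diameter at most $e^{-Cn}$. Together with $X\sm\Lambda$, the pieces form a partition $\cP$, whose entropy is finite because $R$ is integrable.

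Two typical points of one fiber with the same forward $\cP$-itinerary lie on one stable leaf, by Proposition \ref{prop:charts}(4) applied from their first visit to $\Lambda$. So they coincide. Thus $\cP$ is a one-sided generator relative to $\pi$, and the relative Kolmogorov--Sinai theorem gives
\[
h_\mu(F\mid\pi)=H_\mu\Big(\cP\Bigm|\pi^{-1}\B_\Omega\vee\bigvee_{n\ge1}F^{-n}\cP\Big)=0,
\]
contrary to our hypothesis.
\end{proof}

\section{The main lemma and proof of Theorem \ref{thm:main}}

\begin{lemma}[Main Lemma]\label{lem:main}
Suppose that $E^s$ is not $\F$-measurable. Then every set $X_1\subset X_0$ of full measure contains two distinct points $p$ and $q$ of one unstable leaf such that $\bar\mu_q\simeq S_c\bar\mu_p$ for some $c\ne0$.
\end{lemma}

We prove Lemma \ref{lem:main} in Sections \ref{sec:prep} and \ref{sec:proof}, after showing here that it implies the theorem. A \emph{symmetry} of a measure $\sigma$ on $\R$ is an invertible affine map $\psi$ with $\psi_*\sigma\simeq\sigma$. Call $p\in X_0$ \emph{recurrent} if $\bar\mu_{F^{-n_i}p}\to\bar\mu_p$ along some sequence $n_i\to\infty$. Almost every point is recurrent, by Poincar\'e's theorem.

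\begin{lemma}\label{lem:sym}
If $p$ is recurrent and $\bar\mu_p$ has a symmetry that moves $0$, then $\bar\mu_p$ is absolutely continuous.
\end{lemma}

\begin{proof}
Let the symmetry be $t\mapsto\kappa t+\beta$, with $\beta\ne0$. Put $p_i=F^{-n_i}p$ and $\beta_i=\beta/A_{n_i}(p_i)$, so that $0\ne\beta_i\to0$. By \eqref{eq:equiv}, $t\mapsto\kappa t+\beta_i$ is a symmetry of $\bar\mu_{p_i}$. By \eqref{eq:closed}, $t\mapsto\kappa t$ is then a symmetry of $\bar\mu_p$. Symmetries form a group, so $t\mapsto t+\beta$ is also a symmetry of $\bar\mu_p$.

Using \eqref{eq:equiv} again, translation by any integer multiple of $\beta_i$ is a symmetry of $\bar\mu_{p_i}$. Every real number is a limit of such multiples, so by \eqref{eq:closed} all translations are symmetries of $\bar\mu_p$. If $E\subset\R$ is a Lebesgue null Borel set, Fubini's theorem gives an $s$ with $\bar\mu_p(E+s)=0$. Hence $\bar\mu_p(E)=0$.
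\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $E^s$ is not $\F$-measurable and that $\mu$ is not fiber-wise SRB. The set of $p$ for which $\bar\mu_p$ is absolutely continuous is invariant, so it is null by ergodicity. Let $X_1$ be the set of recurrent points outside it, and take $p,q\in X_1$ and $c$ from Lemma \ref{lem:main}. Since $\mu^u_q\simeq\mu^u_p$, the affine map $\psi=\Phi^u_q\circ(\Phi^u_p)^{-1}$ satisfies
\[
\psi_*\bar\mu_p\simeq\bar\mu_q\simeq S_c\bar\mu_p .
\]
Thus $c^{-1}\psi$ is a symmetry of $\bar\mu_p$. It moves $0$ because $p\ne q$. This contradicts Lemma \ref{lem:sym}. \qed

\section{Proof of Lemma \ref{lem:main}: preparatory lemmas}\label{sec:prep}

\subsection{Pairs with equal labels}
The first lemma involves no dynamics. In the application, the labels $N_j$ are stopping times.

\begin{lemma}\label{lem:pairs}
Let $m$ be a probability measure on a Borel set $I\subset[0,1)$, and let $\alpha,D>0$. For $j\ge0$, let $G_j\subset I$ be Borel sets and let $N_j\colon I\to\Z^2$ be Borel maps, such that $N_0=0$ and both coordinates of $N_{j+1}-N_j$ lie in $[0,D]$. Suppose that for $m$-a.e.\ $t$,
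\begin{enumerate}[label=\textup{(\alph*)}]
\item $\liminf_{r\to0}\log m([t-r,t+r])/\log r\ge\alpha$;
\item the set $\{j:t\notin G_j\}$ has upper density at most $\alpha/2$.
\end{enumerate}
Then there is $k$ such that, for infinitely many $j$, one can find $s,t\in G_j$ with
\[
N_j(s)=N_j(t)\qquad\text{and}\qquad2^{-j-k}\le|s-t|\le2^{-j}.
\]
\end{lemma}

\begin{proof}
We measure entropy in bits, with respect to $m$. Let $\cD_j$ be the partition into dyadic intervals of length $2^{-j}$, and let $\cE_j$ be its join with the finite partition into level sets of $N_j$. Fatou's lemma, applied to (a) and to (b), gives
\begin{equation}\label{eq:fatou}
\liminf_{j\to\infty}\frac{H(\cE_j)}j\ge\liminf_{j\to\infty}\frac{H(\cD_j)}j\ge\alpha,
\qquad
\limsup_{J\to\infty}\frac1J\sum_{j<J}m(I\sm G_j)\le\frac\alpha2 .
\end{equation}
Choose $k$ with $2+2\log_2(Dk+1)<k\alpha/2$, and suppose that no pair as in the statement exists for $j\ge j_0$. For such $j$ and any atom $E$ of $\cE_j$, the set $E\cap G_j$ meets at most two intervals of $\cD_{j+k}$.

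Given the atom of $\cE_j$ containing a point $t$, we can specify its atom of $\cE_{j+k}$ as follows. One bit says whether $t\in G_j$. The interval of $\cD_{j+k}$ then takes one bit if $t\in G_j$, and $k$ bits otherwise. Finally, $N_{j+k}(t)-N_j(t)$ has at most $(Dk+1)^2$ possible values. Therefore
\[
H(\cE_{j+k})-H(\cE_j)\le H(\cE_{j+k}\mid\cE_j)\le2+k\,m(I\sm G_j)+2\log_2(Dk+1).
\]
Sum over $j_0\le j<J$. The left side telescopes to $H(\cE_J)+\dots+H(\cE_{J+k-1})$ minus a constant. Dividing by $J$ and using \eqref{eq:fatou}, we obtain
\[
k\alpha\le2+k\alpha/2+2\log_2(Dk+1),
\]
contrary to the choice of $k$.
\end{proof}

\subsection{Separation of nearby orbits}
The second lemma says that a displacement transverse to the stable direction follows the linearized dynamics until it reaches a definite size.

\begin{lemma}\label{lem:sep}
Given $\ell_0\ge1$ and $0<\vartheta\le\pi/2$, there is $\delta>0$ with the following property. Let $p=(\eta,x)\in X_0$ and $n\ge0$ satisfy $\ell(p)\le\ell_0$ and $\ell(F^np)\le\ell_0$. Let $y=\exp_xv$, where $0<\|v\|\le\delta/|A_n(p)|$ and $\angle(v,E^s_\eta(x))\ge\vartheta$. Then
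\begin{align}
d(f^n_\eta(x),f^n_\eta(y))&\ge\frac{\sin\vartheta}{2\ell_0}\,|A_n(p)|\,\|v\|,\label{eq:lower}\\
d(f^{n-i}_\eta(x),f^{n-i}_\eta(y))&\le e^{-i(\lambda^u-\eps)}\qquad(0\le i\le n).\label{eq:upper}
\end{align}
\end{lemma}

\begin{proof}
Choose $\delta$ so that the numbers $\kappa_i=2\ell_0^2\delta e^{-i(\lambda^u-2\eps)}$, $i\ge0$, have sum at most $\sin\vartheta/(4\ell_0)$. Write $A_i=A_i(p)$ and $\ell^{(i)}=\ell(F^ip)$. Let $z_0=L_p^{-1}v$ and $z_{i+1}=\tilde f_{F^ip}(z_i)$, and put $w_i=z_i/A_i$. We have $|w_0|\le\ell_0\|v\|$. The first coordinate of $w_0$ has modulus at least $\|v\|\sin\vartheta$, because $\|L_pe_1\|\le1$.

We show by induction that $w_i$ is defined and $|w_i|\le2\ell_0\|v\|$ for $i\le n$. This bound implies
\[
\ell^{(i)}|z_i|\le\ell_0e^{\eps(n-i)}\cdot2\ell_0\delta\,|A_i/A_n|\le\kappa_{n-i}<1 .
\]
So $z_{i+1}$ is defined, and Proposition \ref{prop:charts}(2) gives
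\[
w_{i+1}=\operatorname{diag}(1,b_{F^ip}/a_{F^ip})\,w_i+u_i,\qquad|u_i|\le\kappa_{n-i}|w_i|\le2\ell_0\|v\|\kappa_{n-i}.
\]
The diagonal matrices have norm $1$ and preserve the first coordinate, and the errors $u_i$ add up to at most $\frac12\|v\|\sin\vartheta$. This continues the induction. It also shows that $|w_n|\ge\frac12\|v\|\sin\vartheta$.

The distance from $f^i_\eta(x)$ to $f^i_\eta(y)$ equals $\|L_{F^ip}z_i\|$, which lies between $|z_i|/\ell^{(i)}$ and $|z_i|$. Both estimates follow, since $2\ell_0\delta\le1$.
\end{proof}

\section{Proof of Lemma \ref{lem:main}}\label{sec:proof}

\subsection{Step 1: Two futures with a common past}
Let $\nu_\xi$ be the conditional measures of $\nu$ given $\hat\F$, and give triples $(\xi,\eta,x)$ the law
\[
dP=d\mu_\xi(x)\,d\nu_\xi(\eta)\,d\nu(\xi).
\]
Since $\theta(\hat\F)\subset\hat\F$, all the maps $\xi\mapsto f^{-n}_\xi$, $n\ge1$, are $\hat\F$-measurable. So almost surely $f^{-n}_\eta=f^{-n}_\xi$ for all $n\ge1$, and $\mu_\eta=\mu_\xi$. Hence the two fibers have the same unstable leaves and, by Section \ref{sec:cond}, proportional leaf-wise measures. By Proposition \ref{prop:affine}(3), almost surely
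\begin{equation}\label{eq:past}
\bar\mu_{(\eta,x)}\simeq S_c\,\bar\mu_{(\xi,x)}\quad\text{for some $c$ with}\quad|c|=\frac{\|L_{(\xi,x)}e_1\|}{\|L_{(\eta,x)}e_1\|}.
\end{equation}

Because $\mu_\xi$ is $\hat\F$-measurable, the points $(\xi,x)$ and $(\eta,x)$ both have law $\mu$, and they are conditionally independent copies of each other given $\F$. If $E^s_\xi(x)=E^s_\eta(x)$ held almost surely, $E^s$ would be $\F$-measurable. So there is $\vartheta>0$ such that the event
\begin{equation}\label{eq:angle}
\angle(E^s_\xi(x),E^s_\eta(x))\ge2\vartheta
\end{equation}
has probability $P_0>0$.

\subsection{Step 2: Stopping times and a Lusin set}
For $p\in X_0$ and $j\ge0$, let $\tau_j(p)$ be the largest $n\ge0$ with $|A_n(p)|\le2^j$. Recall that $e^{\lambda^u-\eps}\le|a_p|\le e^{\lambda^u+\eps}$. Hence $\tau_0=0$, and there is a constant $D$, independent of $p$, such that
\begin{equation}\label{eq:tau}
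2^j/D\le|A_{\tau_j(p)}(p)|\le2^j,\qquad0\le\tau_{j+1}(p)-\tau_j(p)\le D,
\end{equation}
and the sequence $\tau_j(p)$ takes each value at most $D$ times.

Let $\alpha$ be given by Proposition \ref{prop:dim}. By Lusin's theorem there is a compact set $K\subset X_1$ with
\[
\mu(X\sm K)<\min\{P_0/2,\ \alpha/(4D^2)\}
\]
on which $\ell$, the map $p\mapsto\bar\mu_p$, and all the maps $F^{-i}$, $i\ge1$, are continuous. The number of $j<J$ with $F^{\tau_j(p)}p\notin K$ is at most $D$ times the number of $n\le DJ$ with $F^np\notin K$. By the ergodic theorem, for $\mu$-a.e.\ $p$,
\begin{equation}\label{eq:density}
\{j:F^{\tau_j(p)}p\notin K\}\text{ has upper density at most }\alpha/4 .
\end{equation}
Put $\ell_0=\max_K\ell$, and take $\delta$ from Lemma \ref{lem:sep} for $\ell_0$ and $\vartheta$.

\subsection{Step 3: Choice of the pairs}
With positive probability, a triple $(\xi,\eta,x)$ has all of the following properties:
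\begin{enumerate}[label=(\roman*)]
\item \eqref{eq:past} and \eqref{eq:angle} hold;
\item $(\xi,x)$ and $(\eta,x)$ lie in $K$ and satisfy \eqref{eq:density};
\item $(\xi,x)$ satisfies \eqref{eq:dim}.
\end{enumerate}
Fix typical $\xi$ and $\eta$ for which these hold for all $x$ in a Borel set $Y\subset M$ with $\mu_\xi(Y)>0$. Disintegrating $\mu_\xi$, we find a stable leaf $W$ over $\xi$ whose leaf-wise measure gives positive mass to $Y$. Choose an arc $\gamma\colon[0,1]\to W$, of constant speed $\delta$, such that $Y\cap\gamma([0,1))$ still has positive mass. Let $m$ be the normalized pullback of the leaf-wise measure to $I=[0,1)\cap\gamma^{-1}(Y)$.

For $t\in I$ put
\[
N_j(t)=\big(\tau_j(\xi,\gamma(t)),\ \tau_j(\eta,\gamma(t))\big).
\]
Let $G_j$ be the set of $t\in I$ such that $F^{\tau_j(p)}p\in K$ for both $p=(\xi,\gamma(t))$ and $p=(\eta,\gamma(t))$. Hypothesis (a) of Lemma \ref{lem:pairs} follows from (iii), since each $\Phi^s_{(\xi,\gamma(t))}\circ\gamma$ is Lipschitz. Hypothesis (b) follows from (ii).

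The lemma provides an integer $k$ and, for infinitely many $j$, points $x_j=\gamma(s_j)$ and $y_j=\gamma(t_j)$ of $Y$ with $2^{-j-k}\le|s_j-t_j|\le2^{-j}$ and with common stopping times
\[
n_j'=\tau_j(\xi,x_j)=\tau_j(\xi,y_j),\qquad n_j=\tau_j(\eta,x_j)=\tau_j(\eta,y_j).
\]
Both $n_j'$ and $n_j$ tend to infinity, and the four points
\[
p_j'=F^{n_j'}(\xi,x_j),\quad q_j'=F^{n_j'}(\xi,y_j),\quad p_j=F^{n_j}(\eta,x_j),\quad q_j=F^{n_j}(\eta,y_j)
\]
lie in $K$. Passing to a subsequence, we assume that they converge to points $p',q',p,q$ of $K$.

\subsection{Step 4: Passing to the limit}
The points $p_j'$ and $q_j'$ lie in one fiber, on the image under $f^{n_j'}_\xi$ of the stable arc $\gamma$. The length of this image tends to $0$. Hence $p'=q'$.

Next, put $v_j=\exp_{x_j}^{-1}(y_j)$. Since $\gamma$ is a $C^1$ arc of speed $\delta$, for large $j$ we have
\[
\delta2^{-j-k-1}\le\|v_j\|\le\delta2^{-j},
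\]
and $v_j$ makes an angle less than $\vartheta$ with the tangent line $E^s_\xi(x_j)$ of $\gamma$. By \eqref{eq:angle} and \eqref{eq:tau}, Lemma \ref{lem:sep} applies to $(\eta,x_j)$, $n_j$ and $v_j$. The points $p_j$ and $q_j$ lie in one fiber, and by \eqref{eq:lower} their distance is at least
\[
\frac{\sin\vartheta}{2\ell_0}\cdot\frac{2^j}D\cdot\delta2^{-j-k-1},
\]
which does not depend on $j$. So $p$ and $q$ are distinct points of one fiber. By \eqref{eq:upper} and the continuity of $F^{-i}$ on $K$, the distance from $F^{-i}p$ to $F^{-i}q$ is at most $e^{-i(\lambda^u-\eps)}$ for every $i\ge1$. Thus $q\in W^u(p)$.

Finally, \eqref{eq:equiv} and \eqref{eq:past} give
\[
\bar\mu_{p_j}\simeq S_{c_j}\bar\mu_{p_j'},\qquad
|c_j|=\frac{|A_{n_j}(\eta,x_j)|}{|A_{n_j'}(\xi,x_j)|}\cdot\frac{\|L_{(\xi,x_j)}e_1\|}{\|L_{(\eta,x_j)}e_1\|}.
\]
By \eqref{eq:tau} and (ii), $|c_j|$ lies between $(D\ell_0)^{-1}$ and $D\ell_0$. Since $n_j$ and $n_j'$ are also the stopping times of $y_j$, the same reasoning gives $\bar\mu_{q_j}\simeq S_{\tilde c_j}\bar\mu_{q_j'}$, with the same bounds on $|\tilde c_j|$. Pass to a subsequence along which $c_j\to c_*$ and $\tilde c_j\to\tilde c_*$. The continuity of $\bar\mu$ on $K$ and \eqref{eq:closed} give
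\[
\bar\mu_p\simeq S_{c_*}\bar\mu_{p'},\qquad\bar\mu_q\simeq S_{\tilde c_*}\bar\mu_{p'} .
\]
Therefore $\bar\mu_q\simeq S_{\tilde c_*/c_*}\bar\mu_p$. As $p,q\in K\subset X_1$, this proves Lemma \ref{lem:main}, and with it Theorems \ref{thm:main} and \ref{thm:stat}. \qed

\end{document}
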